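\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Below $3k/2$: A bound on the paint number of complete $k$-partite graphs
with parts of size $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pn}{\chi_P}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\Case}[2]{\medskip\noindent\emph{Case #1: #2}}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
The paint number $\pn(G)$ is the on-line analogue of the choice number of a
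graph $G$.  The complete multipartite graph $K_{3*k}$ with $k$ parts of size $3$
has choice number $\lceil(4k-1)/3\rceil$.  Kozik, Micek, and Zhu proved
$\pn(K_{3*k})\le 3k/2$ and asked for the exact value.  We lower their bound to
$\lceil(7k-2)/5\rceil$.  More generally,
$\pn(G)\le\max\{k,\lceil(2n+k-2)/5\rceil\}$ for every $n$-vertex complete
$k$-partite graph $G$ whose parts have size $1$ or $3$.  This determines the
paint number of infinitely many graphs, including $K_{3*8}$ and $K_{3*11}$.  The
exact value of $\pn(K_{3*k})$ for large $k$ remains open.
\end{abstract}

\section{Introduction}

Paintability describes list coloring when the lists are revealed one color at a
time.  Each vertex $v$ of a graph $G$ starts with a positive integer
\emph{budget} $f(v)$.  In each round, Lister \emph{marks} a nonempty set of
uncolored vertices, and Painter colors a stable subset of the marked set.  Every
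marked vertex that stays uncolored loses one unit of budget.  Lister wins if the
budget of an uncolored vertex reaches $0$, and Painter wins if all vertices are
colored.  The \emph{paint number} $\pn(G)$, also called the on-line choice
number, is the least $\rho$ such that Painter can win when all budgets are
$\rho$.  The game is due to Schauz~\cite{Schauz} and Zhu~\cite{Zhu}.

Lister may fix lists in advance and mark in round $i$ the uncolored vertices
whose lists contain $i$.  Hence $\pn(G)\ge\ch(G)$, where $\ch(G)$ is the choice
number.  Duraj, Gutowski, and Kozik~\cite{DGK} showed that the difference is
unbounded on complete bipartite graphs.  Less is known when the parts are small
and their number grows.  Let $K_{1*k_1,2*k_2,\dots}$ denote the complete
multipartite graph in which exactly $k_i$ parts have size $i$.  Huang, Wong, and
Zhu~\cite{HWZ} proved $\pn(K_{2*k})=k$.  Kim, Kwon, Liu, and Zhu~\cite{KKLZ}
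showed that enlarging one part to size $3$ raises the paint number when
$k\ge3$, although the choice number stays at $k$.

For parts of size $3$ the choice number is known exactly.
Kierstead~\cite{Kierstead} proved $\ch(K_{3*k})=\ceil{\frac{4k-1}3}$, and Ohba
added parts of size $1$.

\begin{thm}[Ohba~\cite{Ohba}]\label{ohba}
If $G=K_{1*k_1,3*k_3}$ has $n$ vertices and $k$ parts, then
$\ch(G)=\max\left\{k,\ceil{\frac{n+k-1}3}\right\}$.
\end{thm}

The known proofs of these upper bounds use Hall's Theorem, which requires seeing
all the lists at once.  The best previous bound for the game is weaker.

\begin{thm}[Kozik, Micek, and Zhu~\cite{KMZ}]\label{kmz}
$\pn(K_{3*k})\le\frac{3k}2$.
\end{thm}

For the graphs in Theorem~\ref{ohba}, the main lemma of~\cite{KMZ} gives
$\pn(G)\le\max\left\{k,\ceil{\frac{n-1}2}\right\}$.  Chang, Chen, Guo, and
Huang~\cite{CCGH} extended the method to larger parts, and their bound is again
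$3k/2$ for $K_{3*k}$.  The following problem was raised in~\cite{KMZ} and
restated by Bradshaw et al.~\cite{Chip}, who verified by computer that
$\pn(K_{3*k})=\ch(K_{3*k})$ for $k\in\{4,5,6\}$.

\begin{prob}[Kozik, Micek, and Zhu~\cite{KMZ}]\label{problem}
Determine $\pn(K_{3*k})$.  Is $\pn(K_{3*k})-\ch(K_{3*k})$ unbounded?
\end{prob}

Our main result shows that the coefficient $3/2$ in Theorem~\ref{kmz} is not the
right one.

\begin{thm}\label{main}
If $G=K_{1*k_1,3*k_3}$ has $n$ vertices and $k$ parts, then
\[\pn(G)\le\max\left\{k,\ceil{\frac{2n+k-2}5}\right\}.\]
In particular, $\pn(K_{3*k})\le\ceil{\frac{7k-2}5}$.
\end{thm}

This falls short of solving Problem~\ref{problem}.  It reduces the distance
between the known bounds from about $k/6$ to about $k/15$, and in some cases it
closes the gap.  With $j=k_3-k_1=n-2k$, the nontrivial terms in
Theorems~\ref{ohba} and~\ref{main} are $k+\ceil{\frac{j-1}3}$ and
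$k+\ceil{\frac{2(j-1)}5}$.  Comparing them gives three infinite families on
which the bound from~\cite{KMZ} is too large by $1$.

\begin{cor}
If $G=K_{1*k_1,3*k_3}$ with $k_3-k_1\in\{6,8,11\}$, then $\pn(G)=\ch(G)$.  In
particular, $\pn(K_{3*8})=11$ and $\pn(K_{3*11})=15$.
\end{cor}

The best known lower bound for $\pn(K_{3*k})$ comes from fixed lists, found by
Erd\H{o}s, Rubin, and Taylor~\cite{ERT}.

\begin{const}\label{ert}
Divide $2k-1$ colors into three classes as evenly as possible.  In every part of
$K_{3*k}$, let the three lists be the three unions of two classes.  No color is
available to a whole part, so a coloring would need $2k$ colors.  Every list has
at least $\ceil{\frac{4k-1}3}-1$ elements.
\end{const}

When playing these lists, Lister never marks exactly one vertex of a part that
still has three uncolored vertices.  Call any strategy with this property
\emph{restricted}.  Among restricted strategies, adapting to Painter's moves
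gains nothing, so a better lower bound must use unrestricted ones.

\begin{prop}\label{restricted}
If $G=K_{1*k_1,3*k_3}$ and all budgets equal $\ch(G)$, then Painter can win
against every restricted strategy.
\end{prop}

To explain the proof of Theorem~\ref{main}, we recall the source of the
coefficient $3/2$.  The strategy in~\cite{KMZ} requires any two vertices in a
part of size $3$ to have total budget at least $n-1$, so that they are safe if
the third vertex is colored alone.  With smaller budgets this fails, and we call
the shortfall a deficit.  We show that the deficits in a part can be covered
from two sources: surplus in the total budget of the part, and vertices of
smaller parts that can afford to wait.  At the start the surplus may cover only
a third of the deficits, so Painter proceeds in two steps.

\begin{step}\label{S1}
Play greedily for a while, giving a common color to two or three vertices
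whenever this is possible.
\end{step}

\begin{step}\label{S2}
Rank the parts having one or two uncolored vertices, and finish the game using
these ranks as priorities.
\end{step}

Section~\ref{prelim} introduces deficits and ranks.  Section~\ref{suff} gives
conditions under which Step~\ref{S2} succeeds.  That argument follows the plan of
the induction in~\cite{KMZ}, which treats parts of size $3$ without positive
deficits and already orders small parts in two queues.
Sections~\ref{opening} and~\ref{finish} show that Step~\ref{S1} reaches a
position satisfying the conditions.  For fixed lists, the technique of greedily
pairing vertices within parts until a sufficient condition holds appears in
Noel, West, Wu, and Zhu~\cite{NWWZ}.

\section{Deficits and Ranks}\label{prelim}

Colored vertices are deleted.  A \emph{position} is a complete multipartite
graph with parts of size at most $3$, together with a budget function $f$.  It is
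\emph{winning} if Painter can win from it.  Deleting vertices from a winning
position leaves a winning position, since Lister is free never to mark them.

Parts of sizes $1$, $2$, and $3$ are \emph{singletons}, \emph{pairs}, and
\emph{triples}; singletons and pairs are \emph{small}.  From now on, $n$ and $p$
denote the numbers of vertices and of triples in the current position.  For a
vertex set $A$, let $f(A)=\sum_{v\in A}f(v)$.

\begin{defn}
The \emph{deficit} of a pair $P$ is $\delta(P)=n-f(P)$.  The \emph{deficit} of a
vertex $v$ in a triple $T$ is $\delta(v)=n-1-f(T-v)$.  Let
$D(T)=\sum_{v\in T}\max\{0,\delta(v)\}$.
\end{defn}

If $v$ is the only marked vertex of $T$ and Painter colors it, then the deficit
of the new pair $T-v$ is the value that $\delta(v)$ had before the round.  Also,
for any $a$,
\begin{equation}\label{defbound}
f(T)\ge n-1+a\quad\text{implies}\quad\delta(v)\le f(v)-a\ \text{ for all }v\in T.
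\end{equation}

\begin{defn}\label{ranking}
Let $m$ and $\ell$ be integers with $m\ge p$, $\ell\ge0$, and $n=m+2p+\ell$.  The
\emph{early ranks} are $p+1,\dots,m$, and the \emph{late ranks} are
$m+p+1,\dots,n-p$.  There are $n-3p$ ranks, of which $\ell$ are late.  A
\emph{ranking} distributes these ranks among the small parts, one to each
singleton and two to each pair.

A singleton $\{v\}$ with rank $x$ is \emph{safe} if $f(v)\ge x$.  A pair $P$ with
ranks $x<y$ is \emph{safe} if both its vertices have budget at least $x$ and
$f(P)\ge x+y-1$.
\end{defn}

Informally, an early rank allows its holder to wait one round for each triple,
and a late rank allows two.  The next definition measures how urgent a marked
small part is.

\begin{defn}
After Lister's move, each small part containing a marked vertex makes a
\emph{bid}.  A singleton bids its rank.  A pair with ranks $x<y$ bids $x$ if both
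its vertices are marked or its marked vertex has budget exactly $x$.  Otherwise
it bids $y$.
\end{defn}

\begin{lem}\label{stay}
Let $A$ be a safe small part in which no vertex is colored in the current round.
Suppose that no rank of $A$ increases and that, if $A$ bids, every rank of $A$
that is at least its bid decreases.  Then $A$ remains safe.
\end{lem}

\begin{proof}
This is immediate if $A$ has no marked vertex or is a singleton.  Let $A$ be a
pair with ranks $x<y$.  If it bids $x$, then both ranks decrease, and each vertex
loses at most $1$.  If it bids $y$, then only one vertex is marked, and that
vertex retains budget at least $x$.  The loss of $1$ in $f(A)$ is matched by the
decrease in $y$.
\end{proof}

\begin{defn}
Painter \emph{serves the lowest bid} by coloring the marked vertices of the part
that made it.  The rank that was bid is discarded, and all larger ranks decrease
by $1$.  If both vertices of a pair were colored, then Painter replaces the pair
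with an imaginary singleton, which holds the remaining rank and has budget equal
to that rank.
\end{defn}

It suffices to win with the imaginary vertex present.  Counting it, serving the
lowest bid always decreases $n$ by exactly $1$ and leaves $p$ unchanged.  It
decreases $m$ by $1$ if the bid is early, and it decreases $\ell$ by $1$ if the
bid is late.

\begin{lem}\label{serve}
If all small parts are safe, then they are all safe after the lowest bid is
served.
\end{lem}

\begin{proof}
Lemma~\ref{stay} applies to the parts not served, and an imaginary singleton is
safe by definition.  Suppose that the part served is a pair with ranks $x<y$ and
an unmarked vertex $w$.  If it bid $y$, then $w$ keeps rank $x$, and $f(w)\ge x$.
If it bid $x$, then the other vertex had budget $x$.  Hence $f(w)\ge y-1$, and
$y-1$ is the new rank of $w$.
\end{proof}

\section{A Sufficient Condition for Paintability}\label{suff}

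We now state the conditions that Painter maintains in Step~\ref{S2}.

\begin{defn}\label{props}
Given a position, a ranking with parameters $m$ and $\ell$, and an integer
$g\ge0$, consider the following properties.  Here $T$ ranges over the triples
and $v$ over the vertices of $T$.

\smallskip
(P1) Every small part is safe.

(P2) $f(v)\ge p$.

(P3) $f(T-v)\ge m+p$.

(P4) $f(T)\ge n+m+g-1$.

(P5) $D(T)\le g+\ell$.
\end{defn}

The number $g$ is the surplus mentioned in the Introduction.  Property (P5) says
that the surplus and the late ranks together cover the deficits of any one
triple.  They need not cover the sum over all triples, because a round that
decreases $g+\ell$ will decrease every positive $D(T)$ at once.

\begin{lem}\label{sufficient}
A position that satisfies (P1)--(P5), for some ranking and some $g\ge0$, is
winning.
\end{lem}

\begin{proof}
All budgets are positive, by (P1) and (P2).  By induction on $n$, it suffices to
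answer each move of Lister so that $n$ decreases and (P1)--(P5) hold again.
Painter uses the first case below that applies.  All symbols denote values at
the start of the round.

In Cases 4 and 7, Painter serves the lowest bid, which preserves (P1) by
Lemma~\ref{serve}.  In the other cases Painter colors the marked vertices of a
triple, so $p$ decreases by $1$ and (P2) is preserved.  What is left of the
triple receives the ranks shown below, each of which is first or last among the
new early ranks or among the new late ranks.  The old ranks keep their order,
and each stays early or stays late.  The last six columns show the changes in
the parameters and in the old ranks.

\begin{center}
\begin{tabular}{c|c|rrrr|rr}
Case & ranks given & $n$ & $m$ & $\ell$ & $g$ & early & late\\ \hline
1  & none           & $-3$ & $-1$ & $0$  & $0$  & $-1$ & $-2$\\
2a & $n-p-1$        & $-2$ & $-1$ & $+1$ & $0$  & $-1$ & $-2$\\
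2b & $m$            & $-2$ & $0$  & $0$  & $0$  & $-1$ & $-1$\\
3a & $m,\ n-p$      & $-1$ & $0$  & $+1$ & $-1$ & $-1$ & $-1$\\
3b & $m+p-1,\ n-p$  & $-1$ & $-1$ & $+2$ & $0$  & $-1$ & $-1$\\
5  & $p$            & $-2$ & $0$  & $0$  & $0$  & $0$  & $-1$\\
6  & $p,\ n-p$      & $-1$ & $0$  & $+1$ & $0$  & $0$  & $-1$\\
8a & $p,\ m+1$      & $-1$ & $+1$ & $0$  & $-1$ & $0$  & $0$\\
8b & $p,\ m+p$      & $-1$ & $0$  & $+1$ & $0$  & $0$  & $0$
\end{tabular}
\end{center}

There will be no early bid in Cases 5 and 6, and no bid at all in Case 8.  Hence
in every row the old small parts remain safe, by Lemma~\ref{stay}.  For (P1), we
need only check the new small part.

Property (P4) can also be checked now.  The quantity $n+m+g$ decreases by $4$ in
Case 1, by at least $2$ in Cases 2--5, and by $1$ in Cases 6--8.  In these three
ranges, each triple will have at most $3$, $2$, and $1$ marked vertices,
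respectively.

\Case{1}{Some triple has three marked vertices.}
Color them.  Since $m+p$ decreases by $2$, (P3) holds.  All deficits decrease, so
(P5) holds.

\Case{2}{Some triple has two marked vertices and an unmarked vertex $w$ with
$f(w)\ge m$.}
Choose such a triple with $f(w)$ largest, and color its marked vertices.  No
deficit increases, so (P5) holds.

(a) If $f(w)\ge n-p-1$, then $w$ is safe with rank $n-p-1$.  Since $m+p$
decreases by $2$, (P3) holds.

(b) Otherwise, give $w$ rank $m$; it is safe.  Now $m+p$ decreases by $1$, so
(P3) needs checking only for two marked vertices in one triple.  By (P4) and the
choice of $w$, their total budget is at least $(n+m-1)-(n-p-2)=m+p+1$, which
suffices.

\medskip
In the remaining cases, if a triple $T$ has two marked vertices, then its third
vertex $w$ is unmarked and $f(w)\le m-1$.  By (P4) and~\eqref{defbound},
$\delta(w)\le-1$; that is, $f(T-w)\ge n\ge m+p+1$.  This has three consequences.

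\smallskip
(i) No $D(T)$ increases.  Indeed, only the deficit of such a vertex $w$ can
increase, and it increases by at most $1$.  Thus (P5) holds if $g+\ell$ does not
decrease.

(ii) Property (P3) holds if $m+p$ decreases.

(iii) A marked vertex in a triple with two marked vertices has budget at least
$m+p-f(w)$, by (P3), and this exceeds $p$.

\smallskip\noindent
By (i) and (ii), properties (P3) and (P5) hold in Cases 3--6.

\Case{3}{Some marked vertex $v$ in a triple $T$ has $f(v)=p$.}
By (iii), the other vertices $u$ and $w$ of $T$ are unmarked.  Color $v$.

(a) If $g\ge1$, then give $\{u,w\}$ the ranks $m$ and $n-p$.  By (P3), $f(u)$ and
$f(w)$ are at least $m$.  By (P4), $f(u)+f(w)\ge m+(n-p)-1$.

(b) If $g=0$, then give $\{u,w\}$ the ranks $m+p-1$ and $n-p$.  Since $f(v)=p$,
we have $f(u)=n-p-1-\delta(w)$ and $f(w)=n-p-1-\delta(u)$.  By (P5), each of
$\delta(u)$, $\delta(w)$, and $\delta(u)+\delta(w)$ is at most $\ell$.  Since
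$n-p-1-\ell=m+p-1$, both budgets are at least $m+p-1$, and their sum is at least
$(m+p-1)+(n-p)-1$.

\Case{4}{Some bid is early.}
Serve the lowest bid.  Since Case 3 does not apply, (P2) holds.

\Case{5}{Some triple has two marked vertices.}
Color them.  By (P2), the third vertex is safe with rank $p$.

\Case{6}{Some marked vertex $v$ in a triple $T$ has $\delta(v)\le0$.}
Color $v$.  Since $f(T-v)\ge n-1$ and (P2) holds, $T-v$ is safe with ranks $p$
and $n-p$.

\medskip
In the last two cases, each triple has at most one marked vertex, and every such
vertex $v$ has $\delta(v)\ge1$.  By~\eqref{defbound}, $f(v)\ge m+1$.  By (P2),
$v$ and any other vertex of its triple have total budget at least $m+p+1$.  Since
$m+p$ will not increase, (P3) holds.  Furthermore, the round decreases
$\delta(v)$, and it decreases all three deficits in a triple with no marked
vertex.  Hence every positive $D(T)$ decreases.  Since $g+\ell$ will decrease by
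at most $1$ and remain nonnegative, (P5) holds.

\Case{7}{Some small part bids.}
Serve the lowest bid, which is late.  As in Case 4, (P2) holds.

\Case{8}{All marked vertices lie in triples.}
Color a marked vertex $v$, and let $T$ be its triple.  By (P2), both vertices of
$T-v$ have budget at least $p$.

(a) If $g\ge1$, then give $T-v$ the ranks $p$ and $m+1$.  It is safe by (P3).

(b) If $g=0$, then give $T-v$ the ranks $p$ and $m+p$.  By (P5),
$\delta(v)\le\ell$, so $f(T-v)\ge n-1-\ell=p+(m+p)-1$, and $T-v$ is safe.
\end{proof}

Against a restricted strategy, pairs never need to arise and deficits play no
role.  A few of the moves above then suffice.

\begin{proof}[Proof of Proposition~\ref{restricted}]
Painter maintains (P1)--(P3) together with
\begin{equation}\label{double}
f(T)\ge2(m+p)-1\quad\text{for every triple }T.
\end{equation}
Initially give all singletons early ranks, so $m=k$ and $2(m+p)=n+k$.  The
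required inequalities hold by Theorem~\ref{ohba}.

If no triple has a marked vertex, then serve the lowest bid.  If some triple has
three, then play as in Case 1.  Otherwise, among the triples with two marked
vertices choose one whose unmarked vertex $w$ has the largest budget.

If $f(w)\ge m+p-1$, then color the other two vertices and give $w$ the first of
the new late ranks, which is $m+p-1$.  Now $m$, $p$, and all old ranks decrease
by $1$, so the conditions are preserved.

If $f(w)\le m+p-2$, then by~\eqref{double} any two marked vertices in one triple
have total budget at least $m+p+1$.  Thus (P3) and~\eqref{double} survive any
move that decreases $m+p$.  If $f(w)\ge m$, then play as in Case 2b.  If
$f(w)<m$, then by (P3) every marked vertex in a triple has budget exceeding $p$.
Play as in Case 4 if some bid is early, and as in Case 5 otherwise.
\end{proof}

\section{The Greedy Opening}\label{opening}

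We turn to Theorem~\ref{main}.  Let every vertex of $K_{1*k_1,3*k_3}$ have budget
$\rho$, where $\rho=\max\left\{k,\ceil{\frac{2n+k-2}5}\right\}$.  Let
$h=n-1-2\rho$, computed in this initial position.  Every vertex in a triple
starts with deficit $h$.

\begin{rem}\label{start}
If $h\le0$, then give all singletons early ranks, so $m=k$ and $\ell=0$.  Since
$\rho\ge k$ and $2\rho\ge n-1$, (P1)--(P5) hold with $g=0$, and
Lemma~\ref{sufficient} applies.  We may therefore assume $h\ge1$.  From
$5\rho\ge2n+k-2=4\rho+2h+k$, the initial position satisfies
\[\rho\ge k+2h,\qquad 3\rho\ge n+k+h-1,\qquad p\ge k_3-k_1=n-2k\ge5h+1.\]
\end{rem}

Thus the initial surplus is at least $h$, while $D(T)=3h$.  On the other hand,
every budget exceeds $k$ by at least $2h$.  The opening spends this margin to
gain the $2h$ units that may be missing in (P5).

During the opening, $r$ and $s$ denote the current numbers of pairs and
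singletons, and $k=p+r+s$ is the current number of parts.  A pair is \emph{bad}
if its deficit is positive, and \emph{good} otherwise.  Let $\beta$ be the
current number of bad pairs.

\begin{const}\label{rules}
Painter keeps the singletons in a queue, initially in any order, and places each
new singleton at the front.  In each round Painter follows the first rule that
applies.

\smallskip
Rule 1. If all vertices of some triple are marked, color them.

Rule 2. If both vertices of some pair are marked, color them.

Rule 3. If two vertices of some triple are marked, color them.

Rule 4. If some singleton is marked, color one such singleton.

Rule 5. If a vertex of a bad pair is marked, color one such vertex.

Rule 6. If a marked vertex of a triple has deficit at most $0$, color one such
vertex.

Rule 7. If a vertex of a good pair is marked, color one such vertex.

Rule 8. Otherwise all marked vertices lie in triples; color one of least deficit.

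\smallskip\noindent
Painter also keeps two counters, initially $g=h$ and $d=2h$.  A round under
Rule 8 is \emph{free} if at its start every marked vertex has budget exceeding
$p+r+d$.  The counter $g$ increases by $1$ under Rules 1, 2, and 4.  The counter
$d$ decreases by $1$ under Rules 1, 3, 4, 6, and 8, except in free rounds.

Let $N_i$ be the number of rounds played so far under Rule $i$, and let
\[z=N_1+N_3+N_4+N_6+N_8.\]
The opening ends as soon as $z-\beta\ge2h$.
\end{const}

Under Rules 4--8, each part has at most one marked vertex.  Under Rules 5--8, no
singleton is marked.  We use these facts without further comment.

\begin{lem}\label{invariants}
The following hold throughout the opening.

\smallskip
{\rm(Q1)} Every vertex in a pair or triple has budget at least $p+r+d$, and the
$i$th singleton in the queue has budget at least $p+r+d+i$.

{\rm(Q2)} $f(T)\ge n+k+g-1$ for every triple $T$.

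{\rm(Q3)} No deficit ever increases, and every deficit is at most $h$.
\end{lem}

\begin{proof}
The inequalities hold initially, by Remark~\ref{start}.

For (Q1), a free round leaves $p+r+d$ unchanged and causes no violation, by
definition.  Every other round decreases $p+r+d$, which suffices unless a new
singleton is created.  A new singleton was not marked, so it satisfies the bound
for $i=1$.  The old singletons then move back one place.  This is harmless under
Rule 3, where $p+r+d$ decreases by $2$.  It is harmless under Rules 5 and 7
because no singleton is marked.

For (Q2), the quantity $n+k+g$ decreases by $3$ under Rule 1, by $2$ under
Rules 2 and 3, and by $1$ under the other rules.  In each case, no triple has
more marked vertices than that.

For (Q3), $n$ decreases by at least $2$ whenever some part has two marked
vertices, and by $1$ otherwise.  A new pair inherits the deficit of the vertex
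just colored.
\end{proof}

By (Q3), a bad pair has been bad ever since it was created, and so it was
created under Rule 8.  The rules are ordered so that bad pairs cannot
accumulate.

\begin{lem}\label{aging}
Each round under Rule 1, 3, 6, 7, or 8 decreases the deficit of every pair that
is bad at the start of the round.
\end{lem}

\begin{proof}
Under Rule 1, $n$ decreases by $3$.  Under Rule 3, $n$ decreases by $2$ and each
pair has at most one marked vertex.  Under Rules 6--8, no vertex of a bad pair
is marked.
\end{proof}

\begin{cor}\label{few}
Throughout the opening, including its final position, $\beta\le h$ and
$p\ge2h+1$.
\end{cor}

\begin{proof}
If $\beta\ge1$, then the deficit of the oldest bad pair decreased when each of
the other $\beta-1$ bad pairs was created.  It was at most $h$ and is still
positive, so $\beta\le h$.  At the start of each round, $z<2h+\beta\le3h$, and
hence always $z\le3h$.  The number of triples has decreased by exactly $z-N_4$,
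so $p\ge2h+1$ by Remark~\ref{start}.
\end{proof}

Next we show that the margin $d$ lasts until the opening ends.

\begin{lem}\label{margin}
Throughout the opening, including its final position, $d\ge0$.
\end{lem}

\begin{proof}
Consider the first time that $d=0$, if there is one.  We show that the opening
ends at this time.  Let $\varphi$ be the number of free rounds so far.  Since
$d=2h-z+\varphi$, we have $z=2h+\varphi$, and it suffices to prove
$\varphi\ge\beta$.  This is clear if every bad pair was created in a free round.

Otherwise, let $P$ be a bad pair created in a round that was not free.  Let $d_0$
and $s_0$ be the values of $d$ and $s$ at the start of that round.  By (Q1), some
marked vertex $v$ then had budget exactly $p+r+d_0=k-s_0+d_0$.  By (Q2)
and~\eqref{defbound}, $\delta(v)\le d_0-s_0-h$.  Since Rule 8 colors a vertex of
least deficit, $P$ was created with deficit at most $d_0-s_0-h$.

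After that round, $d$ decreased $d_0-1$ more times.  Let $j$ of these decreases
occur under Rule 4.  By Lemma~\ref{aging}, each of the others decreased
$\delta(P)$.  Since $P$ is still bad, $(d_0-s_0-h)-(d_0-1-j)\ge1$, that is,
\[j\ge s_0+h.\]

These $j$ singletons and the $\beta$ bad pairs come from distinct parts of the
original graph.  At most $s_0$ of those parts were singletons originally, and the
others were triples that are triples no longer.  Hence
\[j+\beta\le s_0+(z-N_4)\le s_0+2h+\varphi-j.\]
Thus $\varphi-\beta\ge2j-s_0-2h\ge0$.
\end{proof}

By (Q1), Corollary~\ref{few}, and Lemma~\ref{margin}, all budgets stay positive
during the opening.  Every round colors a vertex and some triple always remains,
so the opening does end.

\section{Ranking the Remaining Parts}\label{finish}

It remains to verify (P1)--(P5) when the opening ends.  In this section,
parameters take their values at that time unless stated otherwise.  The main
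point is (P5), for which we need to know how far the deficits have fallen.  Call
a round \emph{counted} if it was played under Rule 3, 7, or 8, and let
$t=N_3+N_7+N_8$.

\begin{lem}\label{progress}
If at least two vertices of a triple $T$ have positive deficit at the start of a
counted round, and $T$ is still a triple afterward, then the round decreases
$D(T)$.
\end{lem}

\begin{proof}
By (Q3), it suffices to find a positive deficit that decreases.  Under Rule 3,
$\delta(v)$ decreases unless both vertices of $T-v$ are marked.  Since Rule 1
does not apply, there is at most one such $v$.  Under Rules 7 and 8, all three
deficits decrease if $T$ has no marked vertex.  Otherwise the deficit of its
marked vertex decreases, and that deficit was positive because Rule 6 does not
apply.
\end{proof}

\begin{lem}\label{deficits}
Every remaining triple $T$ satisfies $D(T)\le\max\{h-\beta,\,3h-t\}$.
\end{lem}

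\begin{proof}
If no vertex of $T$ has positive deficit, then $D(T)=0\le h-\beta$, by
Corollary~\ref{few}.  If at least two do, then by (Q3) they always did.  Since
$D(T)$ started at $3h$, Lemma~\ref{progress} yields $D(T)\le3h-t$.

We may therefore assume that exactly one vertex $w$ of $T$ has positive deficit.
If $\delta(w)$ decreased in each of the $\beta$ rounds that created the present
bad pairs, then $D(T)\le h-\beta$.  Otherwise, some bad pair $P$ was created in a
round that did not decrease $\delta(w)$.  This round was played under Rule 8, and
a vertex $u$ of $T-w$ was marked in it.  Let $a$ and $b$ be the values of
$\delta(u)$ and $\delta(w)$ at its start.  Both are positive, and by the choice
made in Rule 8, $P$ was created with deficit at most $a$.

By (Q3) and Lemma~\ref{progress}, every earlier counted round decreased $D(T)$,
so there were at most $3h-a-b$ of them.  By Lemma~\ref{aging}, every later
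counted round decreased $\delta(P)$, so there were at most $a-1$ of them.
Including the round that created $P$, we obtain $t\le3h-b$.  Hence
$D(T)=\delta(w)\le b\le3h-t$.
\end{proof}

\begin{lem}\label{credit}
$g+r-2\beta\ge\max\{h-\beta,\,3h-t\}$.
\end{lem}

\begin{proof}
The first bound holds because $g\ge h$ and $r\ge\beta$.  For the second, the
rules give
\[g=h+N_1+N_2+N_4\qquad\text{and}\qquad r=N_6+N_8-N_2-N_5-N_7.\]
Therefore $g+r+t=h+z+N_8-N_5$.  The $N_5$ pairs used under Rule 5 and the $\beta$
present bad pairs were all created under Rule 8, so $N_8-N_5\ge\beta$.  Since the
opening has ended,
\[g+r+t-2\beta\ge h+z-\beta\ge3h.\qedhere\]
\end{proof}

Together with Lemma~\ref{sufficient}, our last lemma proves Theorem~\ref{main}.
Each good pair will supply one late rank, and each bad pair will consume one unit
of surplus.

\begin{lem}
At the end of the opening, some ranking with $m=k+\beta$ and $\ell=r-\beta$
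satisfies (P1)--(P5), with $g-\beta$ in the role of $g$.
\end{lem}

\begin{proof}
Since $n=3p+2r+s$ and $k=p+r+s$, we have $n=m+2p+\ell$ and $p+r+k=n-p$.  Also
$g-\beta\ge0$ and $p\ge h+1$, by Corollary~\ref{few}.  Distribute the ranks as
follows:
\begin{center}
\begin{tabular}{lll}
the $i$th good pair & receives $p+i$ and $n-p+1-i$, & for $1\le i\le\ell$;\\
the $i$th bad pair & receives $p+\ell+i$ and $m+1-i$, & for $1\le i\le\beta$;\\
the $i$th singleton & receives $p+r+i$, & for $1\le i\le s$.
\end{tabular}
\end{center}
This uses each early rank and each late rank exactly once.

Since $d\ge0$, (Q1) yields (P2) and all the conditions on individual vertices in
(P1).  A good pair needs total budget $n$, which it has by definition.  A bad
pair needs total budget $p+\ell+m=n-p$, and by (Q3) it has at least $n-h$.  Thus
(P1) holds.

For a vertex $v$ in a triple $T$, (Q3) yields
\[f(T-v)\ge n-1-h\ge n-p=p+r+k\ge m+p,\]
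which is (P3).  Since $m+(g-\beta)=k+g$, property (P4) is (Q2).  Finally,
Lemmas~\ref{deficits} and~\ref{credit} give
$D(T)\le g+r-2\beta=(g-\beta)+\ell$, which is (P5).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chip}
P.~Bradshaw, T.~Cao, A.~Chen, B.~Dean, S.~Gan, R.~I.~Garc\'ia, A.~Krishnaiyer,
G.~McCourt, and A.~Murty, Chip games and multipartite graph paintability,
arXiv:2411.19462.

\bibitem{CCGH}
F.-H.~Chang, H.-B.~Chen, J.-Y.~Guo, and Y.-P.~Huang, On-line choice number of
complete multipartite graphs: an algorithmic approach, arXiv:1305.2700.

\bibitem{DGK}
L.~Duraj, G.~Gutowski, and J.~Kozik, Chip games and paintability,
arXiv:1506.01148.

\bibitem{ERT}
P.~Erd\H{o}s, A.~L.~Rubin, and H.~Taylor, Choosability in graphs,
\emph{Congr. Numer.} 26 (1980), 125--157.

\bibitem{HWZ}
P.-Y.~Huang, T.-L.~Wong, and X.~Zhu, Application of polynomial method to on-line
list colouring of graphs, \emph{European J. Combin.} 33 (2012), 872--883.

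\bibitem{Kierstead}
H.~A.~Kierstead, On the choosability of complete multipartite graphs with part
size three, \emph{Discrete Math.} 211 (2000), 255--259.

\bibitem{KKLZ}
S.-J.~Kim, Y.~S.~Kwon, D.~D.-F.~Liu, and X.~Zhu, On-line list colouring of
complete multipartite graphs, \emph{Electron. J. Combin.} 19(1) (2012), \#P41.

\bibitem{KMZ}
J.~Kozik, P.~Micek, and X.~Zhu, Towards an on-line version of Ohba's conjecture,
\emph{European J. Combin.} 36 (2014), 110--121.

\bibitem{NWWZ}
J.~A.~Noel, D.~B.~West, H.~Wu, and X.~Zhu, Beyond Ohba's Conjecture: A bound on
the choice number of $k$-chromatic graphs with $n$ vertices,
\emph{European J. Combin.} 43 (2015), 295--305.

\bibitem{Ohba}
K.~Ohba, Choice number of complete multipartite graphs with part size at most
three, \emph{Ars Combin.} 72 (2004), 133--139.

\bibitem{Schauz}
U.~Schauz, Mr.~Paint and Mrs.~Correct, \emph{Electron. J. Combin.} 16(1) (2009),
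\#R77.

\bibitem{Zhu}
X.~Zhu, On-line list colouring of graphs, \emph{Electron. J. Combin.} 16(1)
(2009), \#R127.

\end{thebibliography}

\end{document}
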